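# Halperin's conjecture for five generators and for biquotients of simple Lie groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Halperin's conjecture asserts that a graded Artinian complete intersection has no nonzero derivation of negative degree. We prove it for algebras with at most five generators; the previous bound, from 1990, was three. We also prove it for all equal rank biquotients of compact simple Lie groups, which solves a problem of Belegradek and Kapovitch for these groups, and for maximal rank linear quotients of products of odd spheres. These results give new obstructions to nonnegative curvature on vector bundles.

## 1. Introduction

An *$F_0$-space* is a simply connected space $F$ with finite-dimensional rational homotopy and cohomology and with $\chi(F)>0$. Its rational cohomology is a *graded Artinian complete intersection*
$$A=\mathbb Q[x_1,\dots,x_n]/(f_1,\dots,f_n).$$
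Here the $x_i$ have positive degrees, and the $f_j$ form a homogeneous regular sequence, of degrees $d_1\le\dots\le d_n$.

In 1976 Halperin conjectured that the rational Serre spectral sequence of every orientable fibration with fiber $F$ degenerates at $E_2$. This is the first open problem listed in [FHT, §39]. By Meier [Me], it is equivalent to the following property.

> **(H)** $A$ has no nonzero derivation of negative degree.

Belegradek and Kapovitch [BK] showed that (H) obstructs nonnegative curvature on vector bundles. They asked for a proof of (H) for biquotients $G/\!/H$ with $\operatorname{rank}G=\operatorname{rank}H$, noting that it was unknown even for $Sp(1)\backslash Sp(n)/SU(n)$.

**Previous results.** Property (H) was known in the following cases, among others:

- two generators (Thomas [Th]) and three generators (Lupton [Lu], Chen [Ch]);
- homogeneous spaces (Shiga–Tezuka [ST]);
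- when $f_1,\dots,f_{n-1}$ define a reduced curve (Papadima–Paunescu [PP]);
- relations of large degree (Chen–Yau–Zuo [CYZ]);
- Euler characteristic at most $16$ (Amann–Kennard [AK]);
- formal dimension at most $20$ (Kennard–Wu [KW]);
- Jacobian algebras (Chen–Liu–Yau–Zuo [CLYZ], Ma [Ma]).

Markl [Mar] proved that (H) passes from the base and fiber of a fibration to its total space. A general proof was claimed in [Al], but [CLYZ] identifies a gap in it.

**New results.** The algebraic statements hold over any field of characteristic zero.

**Theorem A.** *Every graded Artinian complete intersection with at most five generators satisfies (H).*

There is no restriction on the degrees. Thus Halperin's conjecture holds whenever $\dim\pi_*(F)\otimes\mathbb Q\le10$. Since $\chi(F)\ge2^n$ for a minimal presentation [FHT, §32], it holds whenever $\chi(F)<64$.

**Theorem B.** *Let $G$ be a compact connected simple Lie group. Let $H\subset G\times G$ be a closed connected subgroup of the same rank as $G$, acting freely on $G$ modulo the kernel of the action. Then $H^*(G/\!/H;\mathbb Q)$ satisfies (H).*

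**Theorem C.** *Let a compact connected Lie group of rank $n$ act with finite stabilizers on a product of $n$ odd-dimensional spheres, linearly on each factor. Then the rational cohomology of the quotient satisfies (H).*

Theorems A and B rest on two criteria that hold for all $n$.

**Theorem D.** *Let $A$ be a graded Artinian complete intersection as above.*

1. *A derivation of negative degree that kills all but two of the generators is zero.*
2. *If the $n\times n$ matrix $(\partial f_i/\partial x_j)$ has rank at least $n-1$ at every nonzero geometric point of the curve $f_1=\dots=f_{n-1}=0$, then $A$ satisfies (H).*

Part 1 was known with "one" in place of "two" [AK]. Part 2 was known for rank $n$, which is the reduced case.

Combining these results with [Mar] and [BK, Theorem 1.3] gives the geometric application.

**Corollary E.** *Let $C$ be a closed simply connected manifold whose rational cohomology is covered by Theorem A, B or C, or which is the total space of an iterated fibration of such spaces. Let $\xi$ be a vector bundle over $C\times T$, where $T$ is a torus. If the total space of $\xi$ has a complete metric with $\sec\ge0$, then after passing to a finite cover of $T$, the bundle $\xi$ is pulled back from $C$.*

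We do not prove Halperin's conjecture in general, and we do not settle the biquotient problem for arbitrary non-simple $G$.

The main idea is to follow a derivation $D$ down the flag of schemes $f_1=\dots=f_j=0$. On each of them, $D/(f_1\cdots f_j)$ has zero divergence in local cohomology. This controls $D$ along nonreduced components, where its coefficients may all be nilpotent.

**Conventions.** Property (H) is unaffected by field extension, so we work over $\mathbb C$. Polynomial rings are positively graded, $\mathfrak m$ is the irrelevant ideal, and $Z(\cdot)$ denotes a zero set. A derivation of $A=S/I$ of degree $-\delta<0$ lifts to a derivation $D$ of the polynomial ring $S$ with $D(I)\subset I$. We use two standard facts, valid in characteristic zero.

- **(F1)** A derivation $\xi$ of a Noetherian local ring that preserves an ideal primary to the maximal ideal also preserves the maximal ideal. Indeed, $\xi^s(g^s)\equiv s!\,(\xi g)^s \pmod g$.
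- **(F2)** A locally nilpotent derivation $D$ of a domain that kills a nonzero product kills each factor. Indeed, the $t$-degree of $e^{tD}g$ is additive on products.

Derivations of negative degree are locally nilpotent.

## 2. The divergence argument

For later reductions we allow coefficients in a module. A *system* consists of:

- polynomial rings $B\subset S=B[y_1,\dots,y_r]$;
- a nonzero finitely generated graded Cohen–Macaulay $B$-module $M$ with $M_{<0}=0$;
- a homogeneous system of parameters $f_1,\dots,f_k\in S$ for $N=M[y]=M\otimes_BS$, ordered by degree.

Write $\partial_i=\partial/\partial y_i$. A *negative vector field* on the system is an operator $D=\sum a_i\partial_i:S\to N$ such that $Df_j\in(f)N$ for all $j$, where $a_i\in N$ is homogeneous of degree $\deg y_i-\delta$ for a fixed $\delta>0$. It is *trivial* if all $a_i$ lie in $(f)N$. For degree reasons,
$$\partial_ia_i=0,\qquad Df_j\in(f_1,\dots,f_{j-1})N.\tag{2.1}$$

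The module $N_j=N/(f_1,\dots,f_j)N$ is Cohen–Macaulay, so it has no embedded primes. Let $J_j\subset N_j$ be the submodule generated by the $a_i$. Call a prime $\mathfrak p\subset S$ *$j$-active* if it is a minimal prime of $N_j$ and $(J_j)_{\mathfrak p}\ne0$. If $D$ is nontrivial, there are $j$-active primes for all $0\le j\le k$.

For a $j$-active prime $\mathfrak p$ with residue field $\kappa$, put
$$V_{\mathfrak p}=\{(\varphi(a_1),\dots,\varphi(a_r)):\varphi\in\operatorname{Hom}_{S_{\mathfrak p}}((J_j)_{\mathfrak p},\kappa)\}\subset\kappa^r.$$
Its dimension is the minimal number of generators of $(J_j)_{\mathfrak p}$.

A vector $v\in\kappa^r$ acts on $g\in S$ by $v(g)=\sum v_i\partial_ig\in\kappa$. Call $v$ *tangent* if $v(\mathfrak p)=0$. Tangent vectors are the same as $B$-derivations of $\kappa$. So a nonzero one exists exactly when the projection $Z(\mathfrak p)\to\operatorname{Spec}B$ has positive-dimensional general fibers.

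**Lemma 2.1.** *Let $\mathfrak p$ be $j$-active.*

1. *If $Dg\in(f_1,\dots,f_j)N$, then $v(g)=0$ for all $v\in V_{\mathfrak p}$.*
2. *If $\dim V_{\mathfrak p}=1$, then $V_{\mathfrak p}$ consists of tangent vectors.*

*Proof.* For (1), apply $\varphi$ to the relation $\sum(\partial_ig)a_i=0$ in $N_j$.

For (2), put $P=f_1\cdots f_j$ and consider the local cohomology module
$$\mathcal H=N[1/P]\Big/\sum_{l\le j}N[f_l/P].$$
For $j=0$ this is $N$. The $\partial_i$ act on $\mathcal H$ and on its localizations, and satisfy the Leibniz rule. Because the sequence is regular, $a\mapsto[a/P]$ embeds $N_j$ in $\mathcal H$. By (2.1),
$$\sum_i\partial_i\Big[\frac{a_i}{P}\Big]=-\sum_{l\le j}\Big[\frac{Df_l}{f_lP}\Big]=0,\tag{2.2}$$
since each term of $Df_l$ cancels some $f_i$ with $i<l$ from the denominator.

By hypothesis $(J_j)_{\mathfrak p}$ has a single generator $a$. Write $a_i=b_ia$ with $b_i\in S_{\mathfrak p}$. The residue of $(b_1,\dots,b_r)$ spans $V_{\mathfrak p}$. Put $\xi=\sum b_i\partial_i$ and $\theta=[a/P]\in\mathcal H_{\mathfrak p}$. Then (2.2) reads
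$$\xi\theta=-\Big(\sum\partial_ib_i\Big)\theta.$$
Hence $g\theta=0$ implies $\xi(g)\theta=0$. So $\xi$ preserves the annihilator of $\theta$, which is $\mathfrak pS_{\mathfrak p}$-primary. By (F1), $\xi$ preserves $\mathfrak pS_{\mathfrak p}$. ∎

**Theorem 2.2.** *A negative vector field with at most two coefficients outside $(f)N$ is trivial.*

*Proof.* Suppose $D$ is nontrivial. Replace the coefficients that lie in $(f)N$ by zero, and adjoin the corresponding variables to $B$ and $M$. We may thus assume $1\le r\le2$. Let $\pi:\operatorname{Spec}S\to\operatorname{Spec}B$ be the projection.

We prove by induction on $j$ that $\pi|_{Z(\mathfrak p)}$ has positive-dimensional general fibers for every $j$-active $\mathfrak p$. For $j=k$ this is absurd, because $Z(\mathfrak p)$ is then a point. For $j=0$ the fibers are $\mathbb C^r$.

Let $\mathfrak q$ be $(j+1)$-active. Since $J_j$ surjects onto $J_{j+1}$, the module $J_j$ has an associated prime $\mathfrak p\subset\mathfrak q$. This prime is $j$-active, and $Z(\mathfrak q)$ is a component of $Z(\mathfrak p)\cap Z(f_{j+1})$.

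The space $V_{\mathfrak p}$ contains a nonzero tangent vector $v$. If $\dim V_{\mathfrak p}=1$, this is Lemma 2.1(2). Otherwise $V_{\mathfrak p}=\kappa^2$, and it follows from the induction hypothesis.

By Lemma 2.1(1), $v(f_{j+1})=0$. Therefore the map
$$(\pi,f_{j+1}):Z(\mathfrak p)\to\operatorname{Spec}B\times\mathbb C$$
is not generically finite onto its image, so all components of all its nonempty fibers have positive dimension. Take a point of $Z(\mathfrak q)$ lying on no other component of $Z(\mathfrak p)\cap Z(f_{j+1})$. The fiber through this point lies locally in $Z(\mathfrak q)$. This completes the induction. ∎

**Proof of Theorem D.** Take $B=M=\mathbb C$. Part 1 is Theorem 2.2.

For part 2, suppose $D$ is nontrivial, and let $\mathfrak p$ be $(n-1)$-active. By Lemma 2.1(1), $V_{\mathfrak p}$ lies in the kernel of the full Jacobian matrix, so $\dim V_{\mathfrak p}=1$. By Lemma 2.1(2), a generator of $V_{\mathfrak p}$ is a nonzero derivation of the function field of the curve $Z(\mathfrak p)$. It kills the nonconstant function $f_n$, which is impossible. ∎

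## 3. An estimate along orbits

Flows combined with weighted scaling are also used, for Jacobian algebras, in [CLYZ] and [Ma].

**Lemma 3.1.** *Let $S/(f_1,\dots,f_n)$ be a graded Artinian complete intersection, and let $D$ be a derivation of $S$ of degree $-\delta<0$ preserving $(f)$. Let $y$ be a variable of degree $w$ such that $a=Dy$ satisfies $Da=0$. If $j<n$ and $Z(f_1,\dots,f_j)\not\subset Z(a)$, then*
$$d_{j+1}\le(n-j-1)(w-\delta).$$

*Proof.* Let $x(t)$ be the integral curve of $D$ through a point of $Z(f_1,\dots,f_j)\setminus Z(a)$. Put $w_i=\deg x_i$. Each $x_i(t)$ is a polynomial of degree at most $w_i/\delta$, and $y(t)$ has degree one. Hence
$$\gamma=\max_i\frac{\deg x_i(t)}{w_i}\in\Big[\frac1w,\frac1\delta\Big],\qquad p=\lim_{t\to+\infty}\big(t^{-\gamma w_i}x_i(t)\big)_i\ne0.$$
If $g$ is homogeneous of degree $d$, then $\deg g(x(t))\le\gamma d$, with equality exactly when $g(p)\ne0$.

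Put $e_k=\gamma d_k-\deg f_k(x(t))\in[0,\infty]$. Since $p\ne0$, some $e_k$ is zero. Write
$$Df_k=\sum_{i<k}b_{ki}f_i,\qquad\deg b_{ki}=d_k-d_i-\delta.\tag{3.1}$$
In particular $f_1,\dots,f_j$ vanish along the curve.

Let $k>j$. If $f_k(x(t))$ is constant, then $e_k\ge\gamma d_{j+1}$. Otherwise (3.1) gives $e_k\ge e_i-(1-\gamma\delta)$ for some $i$ with $j<i<k$. By induction,
$$e_k\ge\gamma d_{j+1}-(k-j-1)(1-\gamma\delta).$$
Choosing $k$ with $e_k=0$ gives $d_{j+1}\le(n-j-1)(1/\gamma-\delta)$. Finally, $1/\gamma\le w$. ∎

## 4. Two reductions

A *counterexample* is a triple $(S,I,D)$ in which $S/I$ is a graded Artinian complete intersection, $D$ has negative degree, $D(I)\subset I$, and $D(S)\not\subset I$. It is *minimal* if the pair $(n,\dim_{\mathbb C}S/I)$ is lexicographically smallest, where $n$ is the number of variables. In that case $I\subset\mathfrak m^2$, since otherwise a variable could be eliminated. A *minimal generator* of $I$ is a member of a homogeneous generating set of size $n$.

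Both lemmas below use filtrations in the spirit of [Mar].

**Lemma 4.1.** *In a minimal counterexample, every minimal generator of $I$ killed by $D$ is irreducible. In particular, $f_1$ is irreducible.*

*Proof.* Suppose the generator is $gh$, with $g,h$ nonconstant, and let $f'$ denote the other $n-1$ generators. By (F2), $Dg=Dh=0$. So $D$ preserves $(g,f')$, and minimality gives $D(S)\subset(g,f')$.

Write $D=gD'+D''$, where $D',D''$ are homogeneous derivations and $D''(S)\subset(f')$. Then $gD'h\in(f')$ and $gD'f'\subset(gh,f')$. Since $g$ is a nonzerodivisor modulo $(f')$, the derivation $D'$ preserves $(h,f')$. Minimality gives $D'(S)\subset(h,f')$. Hence $D(S)\subset I$, a contradiction. ∎

**Lemma 4.2.** *Consider a system with $r=3$, $\dim M\le1$, and $\deg f_j\ge\deg y_1$ for all $j$. If it has a negative vector field with $0\ne a_1\in M$, then there is a counterexample in at most four variables.*

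*Proof.* There is a graded filtration $M=M_0\supset M_1\supset\dots\supset0$ in which each $M_i/M_{i+1}$ is torsion-free of rank one over a graded domain $B/\mathfrak p_i$ of dimension $\dim M$. If $\dim M=0$, take a composition series. If $\dim M=1$, take a graded prime filtration, saturate its terms in $M$ with respect to the irrelevant ideal, and delete repetitions.

Each nonzero $M/M_i$ is Cohen–Macaulay of dimension $\dim M$. So $f$ is a regular sequence on $(M/M_i)[y]$, and
$$M_i[y]\cap(f)N=(f)M_i[y].\tag{4.1}$$

Choose $i$ with $a_1\in M_i\setminus M_{i+1}$. The vector field induced on $(M/M_i)[y]$ has first coefficient zero, so it is trivial by Theorem 2.2. After changing $a_2,a_3$ by elements of $(f)N$, we may assume that all three coefficients lie in $M_i[y]$. By (4.1), $Df_j\in(f)M_i[y]$.

The normalization $O$ of $B/\mathfrak p_i$ is $\mathbb C$ or $\mathbb C[t]$, with $\deg t>0$. Modulo torsion, $(M_i/M_{i+1})\otimes O$ is free on one generator of degree $e\ge0$, and $M_i/M_{i+1}$ embeds in it.

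Pushing the coefficients forward gives a derivation of $O[y_1,y_2,y_3]$ of degree $-\delta-e$. It preserves the Artinian complete intersection ideal generated by the images of the $f_j$. It sends $y_1$ to a nonzero element of degree less than $\deg y_1$, and such an element cannot lie in that ideal. ∎

## 5. Proof of Theorem A

Suppose that a minimal counterexample has $n\le5$.

Let $y_1$ be a variable of smallest degree $w$ with $Dy_1\notin I$. Let $u=(u_1,\dots,u_m)$ be the variables of degree less than $w$, and let $y_1,\dots,y_r$ be the others. Changing the lift, we may assume $Du_i=0$. The polynomial $a=Dy_1$ lies in $\mathbb C[u]$ and is nonconstant by (F1), so $m\ge1$.

Theorem 2.2 gives:

> $(*)$ In no homogeneous coordinate system does $D$ kill more than $n-3$ coordinates.

Hence $(n,m)$ is $(4,1)$, $(5,1)$ or $(5,2)$.

A homogeneous polynomial of degree $d$ has total degree at most $d/w$ in the $y_i$. Since $I\subset\mathfrak m^2$, every relation of degree less than $2w$ lies in the ideal $(u)$, which has height $m$. Therefore
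$$d_{m+1}\ge2w.\tag{5.1}$$

### Step 1. No minimal generator of $I$ lies in $\mathbb C[u]$

If $m=1$, such a generator would be a power of $u$ lying in $\mathfrak m^2$, contrary to Lemma 4.1.

If $m=2$, take a minimal generating set containing it. Let $M$ be the quotient of $\mathbb C[u]$ by those members of the set that lie in $\mathbb C[u]$. The remaining members have degree at least $w$, and $a\ne0$ in $M$. Lemma 4.2 now contradicts minimality.

### Step 2. Reduction to affine quadrics

The polynomial $f_1$ is irreducible and does not lie in $\mathbb C[u]$, so $Z(f_1)\not\subset Z(a)$. Lemma 3.1 gives
$$d_2\le(n-2)(w-\delta).$$
For $n=4$ this contradicts (5.1). **This proves the theorem for four generators.**

From now on $n=5$, and so $d_2<3w$. Since $d_3\ge2w$, Lemma 3.1 with $j=2$ shows that $Z(f_1,f_2)\subset Z(a)$.

Put $K=\mathbb C(u)$. In $K[y]$, the polynomial $f_1$ is irreducible of degree one or two. The polynomial $f_2$ has degree at most two, and by the Nullstellensatz it is a unit modulo $f_1$.

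Over $\overline K$, an affine change of coordinates takes $f_1$, up to a scalar, to one of the forms
$$Y_1^2+\dots+Y_s^2+Y_{s+1}\ \ (s\ge0),\qquad Y_1^2+\dots+Y_s^2\ \ (s\ge2),\qquad Y_1^2+\dots+Y_s^2-1\ \ (s\ge1).$$
In the first case the quotient by $f_1$ is a polynomial ring. In the second it is reduced and positively graded. In the third, if $s\ge3$, its associated graded ring is a domain. All these rings have only constant units. So one of the following holds.

- **(i)** $f_2\equiv\lambda\pmod{f_1}$ in $K[y]$, for some $\lambda\in K^\times$.
- **(ii)** $f_1$ is a quadratic polynomial in a single linear form.
- **(iii)** Over $\overline K$, $f_1$ is a multiple of $\ell_1\ell_2-1$, where $\ell_1,\ell_2$ are affine-linear with independent linear parts, and $f_2\equiv\lambda\ell_1^s\pmod{f_1}$ with $s\in\mathbb Z\setminus\{0\}$.

In case (iii), $Df_1=0$ and (F2) give $D\ell_1=D\ell_2=0$.

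Call a polynomial in $y$ *primitive* if its coefficients in $\mathbb C[u]$ have no common factor. In case (ii), the quadratic part of $f_1$ is a multiple of $z^2$, for a primitive homogeneous linear form $z\in\sum\mathbb C[u]y_i$, and $f_1\in K[z]$. The unit $f_2$ is constant on each of the two hyperplanes that make up $Z(f_1)$ over $\overline K$. As $f_2$ has degree at most two, it also lies in $K[z]$. By Gauss's lemma and $Df_1=0$,
$$f_1,f_2\in\mathbb C[u,z],\qquad Dz=0.\tag{5.2}$$

### Step 3. The case $m=1$

In case (i), $\lambda$ is homogeneous of degree $d_2$, so it is a monomial in $u$. By Gauss's lemma, $f_1$ divides $f_2-\lambda$ in $S$. Thus $\lambda$ is a minimal generator, contrary to Step 1.

In case (ii), some coefficient of $z$ is a nonzero constant. This happens at some $y_i$ with $i\ne1$. Otherwise $z$ would have degree $w$ and be a multiple of $y_1$, whereas $Dz=0$. Replace the coordinate $y_i$ by $z$. Lemma 4.2, applied to the Artinian module $M=\mathbb C[u,z]/(f_1,f_2)$, contradicts minimality.

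In case (iii), the kernel of $D$ on $\bigoplus\mathbb C[u]y_i$ has rank at least two. The quotient by this kernel is torsion-free, so the kernel is a graded direct summand. Two homogeneous elements of a basis of it, together with $u$, extend to a coordinate system. This contradicts $(*)$.

### Step 4. The case $m=2$

Now $r=3$.

**First, (5.2) cannot hold for any homogeneous $z\in S\setminus\mathbb C[u]$.** Suppose it does. Introduce a variable $Z$ of degree $\deg z$, write $f_i=F_i(u,z)$ for $i=1,2$, and put $M=\mathbb C[u,Z]/(F_1,F_2)$. Then $M$ is Cohen–Macaulay of dimension one, and
$$A=M[y]/(Z-z,f_3,f_4,f_5).$$
The derivation $D$ is a negative vector field on this system, and $a\ne0$ in $M$. Lemma 4.2 contradicts minimality.

This disposes of case (ii). It also disposes of case (i) when $f_1$ is quadratic in $y$. Indeed, write $f_1=gz+c$, with $g,c\in\mathbb C[u]$ and $z$ primitive with $z(u,0)=0$. Then $f_2=\lambda+\mu f_1$ with $\mu\in K$, so (5.2) holds.

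**Case (i) with $f_1$ linear in $y$.** Write $f_1=gz+c$, where $z$ is a primitive linear form and $g,c\in\mathbb C[u]$ are coprime. Then $Dz=0$. By $(*)$, no coefficient of $z$ is a nonzero constant, so $z\in(u)$.

Write $f_2=\lambda+(\mu_0+\mu_1)f_1$, with $\mu_0\in K$ and $\mu_1$ a linear form over $K$. The quadratic part of $f_2$ is $g\mu_1z$, so $\nu=g\mu_1$ lies in $S$ by Gauss's lemma. Since $z\in(u)$ and $f_2\in\mathfrak m^2$, it follows that $f_2\in(u)$.

The polynomial $gf_2-\nu f_1$ lies in $K+Kz$, and its value at $y=0$ is divisible by $g$. Thus
$$gf_2-\nu f_1=g'z+gc',\qquad g',c'\in\mathbb C[u].$$
If $g$ is constant, we may replace $f_2$ by this polynomial, and (5.2) holds. So $g$ is nonconstant. Then $Z(f_1,g)=Z(u)\subset Z(f_1,f_2)$, and hence $Z(f_1,gf_2)=Z(f_1,f_2)$.

Put
$$E=\mathbb C[u,Z]/(gZ+c,\ g'Z+gc').$$
We have $E[y]/(Z-z)=S/(f_1,gf_2)$. So $E$ is a one-dimensional complete intersection, and $\mathbf f=(Z-z,f_3,f_4,f_5)$ is a system of parameters for $E[y]$.

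Let $M=(g,g')E$. The quotient
$$E/M=\big(\mathbb C[u]/(g,c,g')\big)[Z]$$
is Cohen–Macaulay of dimension one. Therefore $M[y]\cap(\mathbf f)E[y]=(\mathbf f)M[y]$. The operator $gD$ has coefficients in $M[y]$ and maps each member of $\mathbf f$ into $(\mathbf f)E[y]$. So it maps them into $(\mathbf f)M[y]$.

Its first coefficient $ga$ is nonzero in $E$, because $\deg(ga)<\deg g+\deg z=d_1$, while both relations of $E$ have degree at least $d_1$. Thus $M$ is a nonzero submodule of $E$, and so it is Cohen–Macaulay of dimension one.

Finally, if $g'\ne0$, then
$$\deg g'=d_2+\deg g-\deg z\ge2\deg g.$$
Hence $M$ remains nonnegatively graded when its degrees are lowered by $\deg g$. With this grading, $gD$ is a negative vector field. Lemma 4.2 contradicts minimality.

**Case (iii).** Here $d_1\ge2w$. Put $t=y_1/a$. Then $\ell_1,\ell_2,t$ are affine coordinates on $\overline K[y]$, and $D=\partial/\partial t$. We work in
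$$Q=\overline K[y]/(f_1)=\overline K[\ell^{\pm1},t],\qquad\ell=\ell_1.$$
A homogeneous element of $S$ of degree $d$ maps to a combination of monomials $\ell^it^j$ with $|i|+j\le d/w$.

Define $p\in\overline K^{\,5}$ as follows. For each variable $y_i$ of degree $w$, its coordinate is $Dy_i\in\overline K$. All other coordinates are zero. Since $p\ne0$, there is a $k$ with $f_k(p)\ne0$.

Then $e=d_k/w$ is an integer. The part of $f_k$ of $y$-degree $e$ involves only the variables of degree $w$. So the monomial $\ell^0t^e$ occurs in the image of $f_k$ in $Q$, with coefficient $f_k(p)$.

On the other hand, (3.1) gives the following identity in $Q$:
$$f_k=f_k|_{t=0}+\sum_{2\le i<k}\int_0^tb_{ki}f_i\,dt.$$
Iterating it expresses $f_k$ as a sum over chains $2\le i_0<\dots<i_q=k$, where $q\le3$. The term with $q=0$ does not involve $t$. A chain with $q\ge1$ contributes monomials $\ell^{\,b+i}t^{\,j+q}$, where $\ell^b$ occurs in $f_{i_0}|_{t=0}$ and
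$$|i|+j\le\frac{d_k-d_{i_0}-q\delta}{w}<e-2.$$
For such a monomial to equal $\ell^0t^e$ we need $|b|<q-2$. This forces $q=3$ and $b=0$. But $q=3$ means $i_0=2$, and then $b=s\ne0$.

This contradiction completes the proof of Theorem A. ∎

## 6. Free torus actions of maximal rank

The next proposition gives the part of Eschenburg's classification [Es] that we need. We include an independent proof.

**Proposition 6.1.** *Let $W$ be the Weyl group of an irreducible simply laced root system of rank $n\ge3$, with reflection representation $V$. Let $L,R\in\operatorname{End}V$ satisfy*
$$\varepsilon(w):=\det(L-wR)=\pm1\quad\text{for all }w\in W.$$
*Then one of $L,R$ is zero or has rank one. In the rank one case, $W$ has type $A$ or $D$, and the image is spanned by a minuscule coweight.*

*Proof.* **Fourier expansion.** For $g\in\operatorname{End}V$, expand
$$\det(L-gR)=\sum_k(-1)^k\operatorname{tr}(\Lambda^kg\circ B_k).$$
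Here $B_k\in\operatorname{End}\Lambda^kV$ is polynomial in $L,R$, and equals $\det L\cdot\Lambda^k(RL^{-1})$ when $L$ is invertible. Define $B'_k$ by exchanging $L$ and $R$. Then
$$B_kB'_k=B'_kB_k=\det L\det R\cdot\mathrm{id}.\tag{6.1}$$

By a theorem of Steinberg [GP, Theorem 5.1.4], the $W$-modules $\Lambda^kV$ are absolutely irreducible and pairwise nonisomorphic. Also $\det(w)\varepsilon(w)=(-1)^n\det(R-w^{-1}L)$. So Schur orthogonality gives
$$0=\frac1{|W|}\sum_w\det(w)\,\varepsilon(w)^2=(-1)^n(n+1)\det L\det R.\tag{6.2}$$
The averages of $\varepsilon$ and of $\det\cdot\,\varepsilon$ are $\det L$ and $(-1)^n\det R$. Hence one of these averages is zero. This holds in every rank.

The hypothesis passes to cosets $W'w_0$, where $W'$ is the Weyl group of a subsystem with span $V'$. Indeed, put $N=w_0R(L-w_0R)^{-1}$, and let $N'$ be its orthogonal compression to $V'$. For $v\in W'$,
$$\varepsilon(vw_0)=\varepsilon(w_0)\det\nolimits_{V'}\big((1+N')-vN'\big).$$

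A *hexagon* is a coset $W'w$ with $W'$ of type $A_2$. By (6.2), the sums of $\varepsilon$ over its even elements and over its odd elements are equal or opposite. They are odd integers, so exactly one alternative holds. Call the hexagon *positive* if they are equal, and *negative* otherwise. A sum of three signs is congruent modulo $4$ to minus their product. Hence the sign of a hexagon is the product of the six values of $\varepsilon$ on it.

**For $W=S_4$, all hexagons have the same sign.** Exchanging $L$ and $R$ replaces $\varepsilon(w)$ by $\pm\det(w)\varepsilon(w^{-1})$. So by (6.2) we may assume $\det R=0$.

The hexagons are the sets $\{w:w(j)=i\}$. Let $\tau_{ij}$ be their signs, and define $4\times4$ matrices
$$h_{ij}=\sum_{w(j)=i}\varepsilon(w),\qquad h'_{ij}=\sum_{w(j)=i}\det(w)\varepsilon(w).$$
The support of $h$ is exactly the set of positive hexagons, and that of $h'$ is exactly the set of negative ones.

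These matrices preserve the decomposition $\mathbb R^4=\mathbb R\oplus V$. On $\mathbb R$, $h'$ vanishes. On $V$, by Schur orthogonality, $h^T$ and $h'$ are multiples of $B_1$ and of $B'_1=L\operatorname{adj}R$. Therefore
$$\operatorname{rank}h'\le1,\qquad h^Th'=h'h^T=0.\tag{6.3}$$

The function $\varepsilon$ has no Fourier component in the two-dimensional representation of $S_4$. So cosets of the Klein four-group of the same parity have the same sum of values, and hence the same product of values. For fixed $w$, the product $\prod_j\tau_{w(j)j}$ equals the product of $\varepsilon(wv)$ over the eight $3$-cycles $v$. These elements $wv$ form two such cosets, so the product is $1$.

It follows that $\tau_{ij}=\alpha_i\beta_j$ for some signs $\alpha_i,\beta_j$. By (6.3), the negative positions form a rectangle. Hence they form an even number of full rows or of full columns. We must exclude exactly two. The row case is symmetric, so assume they form columns $1$ and $2$.

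Then $\sum_w\varepsilon(w)=0$, so $h_{i4}=-h_{i3}$ and $h'_{i2}=-h'_{i1}$. Fourier inversion gives
$$8\varepsilon(w)=h_{w(3)3}-h_{w(4)3}+\det(w)\big(h'_{w(1)1}-h'_{w(2)1}\big).$$
Thus $\varepsilon(w)=\eta_{w(3)w(4)}$, for a skew matrix $\eta$ with off-diagonal entries $\pm1$. Consequently
$$(h^Th')_{31}=2\sum_w\det(w)\,\eta_{w(3)w(4)}\big(\eta_{w(1)w(2)}+\eta_{w(1)w(3)}+\eta_{w(1)w(4)}\big).$$
The last two terms sum to zero, as one sees by exchanging positions $1,4$ and positions $1,3$ respectively. The first term gives
$$16(\eta_{12}\eta_{34}-\eta_{13}\eta_{24}+\eta_{14}\eta_{23})\ne0,$$
contradicting (6.3).

**For general $W$, all hexagons have the same sign.** Consider the equivalence relation on $A_2$-subsystems generated by lying in a common $A_3$-subsystem. The edges of the Dynkin diagram lie in one class. This class is $W$-invariant, because each simple reflection preserves the subsystem of an edge containing it. Every $A_2$-subsystem is conjugate to an edge, so there is only one class.

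By the case of $S_4$, the sign of $W'w$ therefore depends only on $w$. It is also unchanged by $w\mapsto sw$ for a simple reflection $s$, since we may take $W'\ni s$. So it is constant.

**Conclusion.** After exchanging $L$ and $R$ if necessary, all hexagons are positive. Put $e_{W'}=\sum_{v\in W'}\det(v)\Lambda^kv$. Linear independence of matrix coefficients gives $B_ke_{W'}=0$ for every $W'$ of type $A_2$. For $k\ge2$, the images of the $e_{W'}$ are nonzero and span a submodule, which must be all of $\Lambda^kV$. So $B_k=0$ for $k\ge2$.

Hence $\det(L-tgR)$ has degree at most one in $t$, for every $g$. Now $L$ is injective on $\ker R$. If $g$ maps $\operatorname{im}R$ isomorphically onto a complement of $L(\ker R)$, this degree equals $\operatorname{rank}R$. Thus $\operatorname{rank}R\le1$.

Suppose the rank is one, and let $\lambda$ span the image. Then $\varepsilon(w)=\det L-\mu(w\lambda)$ for some nonzero $\mu\in V^*$. For every root $\beta$,
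$$\varepsilon(s_\beta w)-\varepsilon(w)=\beta(w\lambda)\,\mu(\beta^\vee)\in\{0,\pm2\}.$$
Since $W$ is transitive on roots, all nonzero values $|\alpha(\lambda)|$ coincide, and so do all nonzero values $|\mu(\alpha^\vee)|$. Thus $\lambda$ and $\mu$ are minuscule up to scale.

Type $E_8$ has no minuscule weights. For $E_6$ and $E_7$, the pairing between minuscule orbits takes three and four values respectively, whereas $\mu(w\lambda)$ takes only two. So $W$ has type $A$ or $D$. ∎

## 7. Proof of Theorem B

Let $n$ be the common rank. Let $L,R:\mathfrak h\to\mathfrak g$ be the two projections of complexified Lie algebras. After conjugation, they map a Cartan subalgebra $\mathfrak t$ of $\mathfrak h$ into a Cartan subalgebra $\mathfrak t_G$.

Modulo the kernel of the action, the maximal torus of $H$ acts freely on each component of the normalizer of the maximal torus of $G$. The orbit maps are injective homomorphisms between tori of the same dimension, and so are isomorphisms. Their differentials are the maps $L-wR$. Hence, in lattice bases,
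$$\det(L-wR)=\pm1\qquad(w\in W_G).\tag{7.1}$$

Let $\pi=(P_1,\dots,P_n):\mathfrak t_G\to\mathbb C^n$ be given by basic invariants, ordered by degree. Put $f_i=P_i\circ R-P_i\circ L$. By (7.1), the $f_i$ have no nonzero common zero. The Cartan model ([BK, Proposition 7.1]; see also [Si]) then gives
$$H^*(G/\!/H;\mathbb C)=\mathbb C[\mathfrak t]^{W_H}/(f_1,\dots,f_n).$$

By Theorem A we may assume $n\ge6$. Apply Proposition 6.1, using the subgroup $W(D_n)$ in types $B_n$ and $C_n$. After exchanging the two sides, $\operatorname{rank}L\le1$. If $L\ne0$, then $G$ is classical, and $L\mathfrak t$ is spanned by a vector of the following form:

- in type $A$, a vector with exactly two distinct coordinates;
- in types $B,C,D$, the vector $(1,0,\dots,0)$ or $(\pm1,\dots,\pm1)$, up to permutation.

Let $e_n$ be the last basis vector of $\mathbb C^n$.

**Lemma 7.1.** *Suppose $\pi(z)=\pi(z')+ce_n$, with $z'\in L\mathfrak t$ and $c\ne0$. Then either $z$ is regular, or all of the following hold: $z'\ne0$, the point $z$ lies on exactly one root hyperplane, and $e_n\notin\operatorname{im}d\pi_z$.*

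*Proof.* A Coxeter element has a regular eigenvector on which $P_1,\dots,P_{n-1}$ vanish [Hu, §§3.17–3.19]. If $z'=0$, then $z$ is conjugate to a multiple of this eigenvector. Now let $z'\ne0$.

*Type $A$.* The polynomial $\chi(\zeta)=\prod(\zeta-z_i)$ equals $(\zeta-a)^l(\zeta-b)^{n+1-l}+c$, with $a\ne b$. Apart from $a$ and $b$, its derivative has a single zero, which is simple. So $\chi$ has at most one multiple root, and that root is double. Every first-order variation of $z$ induces a variation of $\chi$ that vanishes at this root. The variation given by $e_n$ is a nonzero constant.

*Types $B,C$.* The polynomial $\chi(\zeta)=\prod(\zeta-z_i^2)$ equals $\zeta^{n-1}(\zeta-a)+c$ or $(\zeta-a)^n+c$. In the first case $\chi(0)\ne0$, and the preceding argument applies. In the second case all roots are simple, so the only possible root hyperplane through $z$ is a single $z_i=0$. There, variations of $z$ do not change $\chi(0)$ to first order, whereas $e_n$ does.

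*Type $D$.* Use the same $\chi$. Now $P_n$ is the coefficient of $\zeta$. So $\chi/\zeta$ equals $\zeta^{n-2}(\zeta-a)+c$ or $(\zeta-a)^n/\zeta+c$, with $a\ne0$. Differentiating shows that $\chi$ has at most one multiple root, which is double and nonzero. The variation $\zeta$ given by $e_n$ does not vanish there. ∎

We now verify the hypothesis of Theorem D(2) for the map $f:\mathfrak t/W_H\to\mathbb C^n$. Let $x\in\mathfrak t$ be nonzero, with $f_1(x)=\dots=f_{n-1}(x)=0$. Then
$$\pi(Rx)=\pi(Lx)+ce_n,\qquad c\ne0.$$
By (7.1), $\ker L\cap\ker R=0$ on $\mathfrak t$.

The stabilizer of $x$ in $W_H$ is generated by the reflections in the roots $\alpha$ of $H$ that vanish at $x$. If there are none, $\mathfrak t$ provides local coordinates on $\mathfrak t/W_H$ at $x$.

For such a root $\alpha$, let $\mathfrak s_\alpha\cong\mathfrak{sl}_2$ be the corresponding subalgebra. Its images under $L$ and $R$ centralize $Lx$ and $Rx$ respectively. Moreover,
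$$L\mathfrak s_\alpha\ne0\ \Longrightarrow\ L(\ker\alpha)=0,\tag{7.2}$$
because in that case $L\mathfrak t=\mathbb C\,L\alpha^\vee$, while $L(\ker\alpha)$ centralizes $L\mathfrak s_\alpha$.

**Case 1: $Rx$ is regular.** Then $d\pi_{Rx}$ is invertible.

Suppose no root of $H$ vanishes at $x$. If $df(v)=0$ and $Lv=0$, then $Rv=0$, so $v=0$. Hence $\dim\ker df\le\operatorname{rank}L\le1$.

Suppose $\alpha(x)=0$. Then $R\mathfrak s_\alpha=0$. Since $\ker R|_{\mathfrak t}$ has dimension at most one, $\pm\alpha$ are the only such roots. Thus $\ker\alpha$ embeds locally as a smooth hypersurface in $\mathfrak t/W_H$. By (7.2), the restriction of $f$ to it is $\pi\circ R$, which is an immersion at $x$. So $df$ has rank at least $n-1$.

**Case 2: $Rx$ lies on exactly one root hyperplane $\ker\beta$.** Near $Rx$, the map $\pi$ is the quotient by $s_\beta$. By Lemma 7.1, $Lx\ne0$, so $L\mathfrak t=\mathbb C\,Lx$.

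Suppose no root of $H$ vanishes at $x$, and let $df(v)=0$. Then $d\pi_{Rx}(Rv)=d\pi_{Lx}(Lv)$. By Euler's formula and Lemma 7.1,
$$d\pi_{Lx}(Lx)=d\pi_{Rx}(Rx)-(\deg P_n)\,c\,e_n\notin\operatorname{im}d\pi_{Rx}.$$
Hence $Lv=0$, and $Rv\in\ker d\pi_{Rx}=\mathbb C\beta^\vee$. Again $\dim\ker df\le1$.

Suppose $\alpha(x)=0$. By (7.2), $L\mathfrak s_\alpha=0$. So $R$ maps $\mathfrak s_\alpha$ isomorphically onto the copy of $\mathfrak{sl}_2$ belonging to $\beta$. Since $R$ is injective on $\ker L$, the roots $\pm\alpha$ are the only ones vanishing at $x$.

The affine hyperplane $x+\ker L|_{\mathfrak t}$ contains the direction $\alpha^\vee$. So its quotient by $s_\alpha$ is locally a smooth hypersurface in $\mathfrak t/W_H$. On this hypersurface $\pi\circ L$ is constant. Also $\pi\circ R$ is an immersion there, because $R$ identifies the hyperplane equivariantly with an affine hyperplane containing the direction $\beta^\vee$. So $df$ has rank at least $n-1$.

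Theorem D(2) now proves Theorem B. ∎

## 8. Proof of Theorem C

Let $H$ be the group, and let $V_1,\dots,V_n$ be the representations whose unit spheres are the factors. Finiteness of stabilizers implies that any choice of one weight from each $V_j$ is a basis of $\mathfrak t^*$. So the Euler classes $f_j$ form a regular sequence in $S=\mathbb C[\mathfrak t]^{W_H}$, and the cohomology of the quotient is $S/(f)$. Each $f_j$ is a product of linear forms on $\mathfrak t$.

We prove a more general statement. Let $\varphi:S\to\mathbb C[\Lambda]$ be a finite graded homomorphism, where $\Lambda$ is a vector space of dimension $e$. Let $f_1,\dots,f_e\in S$, ordered by degree, map to a system of parameters, with $\varphi(f_j)=\mu_{j1}\cdots\mu_{jd_j}$ a product of linear forms. Filtering by these factors shows that the *standard products*
$$\prod_j\mu_{j1}\cdots\mu_{jk_j},\qquad0\le k_j<d_j,$$
form a basis of $\mathbb C[\Lambda]/(f)$.

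**Claim.** *Let $D:S\to\mathbb C[\Lambda]$ be a derivation of negative degree. Suppose that $D$ kills $\ker\varphi$, that $Df_j\in(f)\mathbb C[\Lambda]$ for all $j$, and that $D$ maps each variable of $S$ into the span of the standard products. Then $D=0$.*

We induct on $e$. For $e=0$, the kernel of $\varphi$ contains all the variables, so $D=0$.

Let $e>0$, and suppose $D\ne0$. Let $k$ be the least value of $k_1$ occurring in the images of the variables. Write $D=\mu_{11}\cdots\mu_{1k}D'$, and put $\Lambda'=Z(\mu_{1,k+1})$.

Restricting the values of $D'$ to $\Lambda'$ gives a nonzero derivation $\overline D:S\to\mathbb C[\Lambda']$ of negative degree. It maps the variables into the span of the standard products for $f_2,\dots,f_e$. Regularity of the sequence gives $\overline Df_j\in(f_2,\dots,f_e)\mathbb C[\Lambda']$.

It remains to check that $\overline D$ kills every element of $S$ vanishing on $\Lambda'$. Since $\varphi$ is finite, $D'$ extends to a rational vector field $\xi$ on $\Lambda$. For degree reasons, $\xi f_1=0$.

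Near a general point of $\Lambda'$ there are analytic coordinates $s,f_2,\dots,f_e$, in which $\Lambda'=\{s=0\}$ and $f_1$ is a power of $s$. Then $\xi s=0$, and the $\xi f_j$ are holomorphic. So $\xi$ is holomorphic and tangent to $\Lambda'$ there, as required. Thus $\overline D$ contradicts the induction hypothesis, and the claim follows.

Now lift a negative derivation of $S/(f)$ to $S$, and regard it as taking values in $\mathbb C[\mathfrak t]$. Change its values on the variables by elements of $(f)\mathbb C[\mathfrak t]$, so that they lie in the span of the standard products. By the claim, the result is zero. So the original lift takes values in $(f)\mathbb C[\mathfrak t]\cap S=(f)$. This proves Theorem C. ∎
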